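\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\Poly}{\mathrm{poly}}
\newcommand{\Sparsify}{\mathsf{Sparsify}}

\title{An Elementary Deterministic Fault-Tolerant\\ Connectivity Labeling Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{$f$-fault-tolerant connectivity labeling} ($f$-FTC labeling) of a graph, the labels of two
vertices and of at most $f$ failed edges reveal whether the two vertices are still connected. Izumi, Emek,
Wadayama, and Masuzawa~\cite{IEWM23} used Reed--Solomon codes and $\epsilon$-nets to construct
$\tO(f^2)$-bit labels deterministically, in $\tO(mf^2)$ time or in $\tO(\sqrt{m}D+f^2)$ CONGEST rounds.
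This paper gives an elementary and self-contained proof of their whole theorem, with slightly better bounds.
We cut an Euler tour into blocks, keep a sparse vertex-connectivity certificate of the graph of blocks, and
repeat on the kept edges. Each edge stores the edges incident to its own blocks, and a query is one graph
search over the stored edges. With shorter blocks, the same proof gives $O(f\log^2 n)$-bit labels in
$\tO(mf)$ time.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Background}

When some links of a network fail, one would like to know whether $s$ can still reach $t$ without
consulting a map of the network. An \emph{$f$-FTC labeling scheme} makes this possible. It labels the
vertices and edges of a graph $G$ in advance, so that for every set $F$ of at most $f$ edges, the labels of
$s$, $t$, and the members of $F$ determine whether $s$ and $t$ are connected in $G-F$. The problem goes back
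to Courcelle and Twigg~\cite{CT07}, and Dory and Parter~\cite{DP21} gave randomized schemes for general graphs.

The first efficient deterministic schemes for general graphs are due to Izumi, Emek, Wadayama, and
Masuzawa~\cite[Theorem~1]{IEWM23}. For a graph with $n$ vertices, $m$ edges, and diameter $D$, their theorem
provides two schemes, both with $O(\log n)$-bit vertex labels and $\tO(|F|^4)$ query
time.\footnote{$\tO(\cdot)$ suppresses factors polylogarithmic in $n$.} One has
$O(f^2\log^2 n\log\log n)$-bit edge labels and is built in polynomial time. The other has
$O(f^2\log^3 n)$-bit edge labels and is built in $\tO(mf^2)$ time, or in $\tO(\sqrt{m}D+f^2)$ rounds of the
CONGEST model.

\subsection{Our Result}

We give a short proof of the following statement.

\begin{theorem}\label{thm:main}
For each $c\in\{1,2\}$ there is a deterministic $f$-FTC labeling scheme with these guarantees on every graph
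with $n$ vertices, $m$ edges, and diameter $D$.
\begin{itemize}
\item Vertex labels have $O(\log n)$ bits and edge labels have $O(f^c\log^2 n)$ bits. A query $(s,t,F)$ takes
$\tO(|F|^{c+1})$ time.
\item The labels can be computed deterministically in $\tO(mf^c)$ time, and also in
$\tO(\sqrt{mf^{2-c}}\,D+f^c)$ CONGEST rounds.
\end{itemize}
\end{theorem}

The single scheme with $c=2$ meets every bound of both schemes of~\cite{IEWM23}. The case $c=1$ costs no
extra argument. Table~\ref{tab:comparison} compares the results.

The idea is to treat an edge fault as a \emph{vertex} fault in a coarser graph. Cut the tour of a spanning
tree into blocks, each incident to at most $K$ non-tree edges, and regard each block as one node. The faults
damage at most $2f$ blocks, and their labels have room to list every non-tree edge at those blocks.
Connectivity among the other blocks is preserved by a vertex-connectivity certificate, which has only $O(f)$
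edges per block. If $K$ is a large enough multiple of $f$, the certificate retains at most half of the
non-tree edges, and we repeat on these.

The decoder therefore reads the edges that it needs directly from the labels. There are no sketches, codes,
or $\epsilon$-nets, and non-tree faults need no separate reduction. Nor do we use the expanders or cycle bases
of later work. Apart from textbook routines (sorting, breadth-first search, leader election, and communication
on a tree), everything we use is proved below.

\begin{table}[t]
\caption{Deterministic $f$-FTC labeling schemes. A dash means that the cited theorem states no bound.}
\label{tab:comparison}
\begin{center}\small
\begin{tabular}{lcccc}
 & edge label size & query time & construction & CONGEST rounds\\ \hline
\cite{IEWM23} & $O(f^2\log^2 n\log\log n)$ & $\tO(|F|^4)$ & $\Poly(n)$ & --\\
\cite{IEWM23} & $O(f^2\log^3 n)$ & $\tO(|F|^4)$ & $\tO(mf^2)$ & $\tO(\sqrt{m}D+f^2)$\\
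\cite{LPS25} & $\tO(\sqrt{f})$ & $\Poly(f\log n)$ & $\Poly(n)$ & --\\
\cite{LPS26} & $O(\log^2 n)$ & $\tO(|F|^3)$ & $\Poly(n)$ & --\\
Here, $c=2$ & $O(f^2\log^2 n)$ & $\tO(|F|^3)$ & $\tO(mf^2)$ & $\tO(\sqrt{m}D+f^2)$\\
Here, $c=1$ & $O(f\log^2 n)$ & $\tO(|F|^2)$ & $\tO(mf)$ & $\tO(\sqrt{mf}D+f)$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Related Work}

Long, Pettie, and Saranurak have twice reduced the label size of~\cite{IEWM23}. The closest work to ours is
the $\tO(f)$-bit scheme in their first paper~\cite[Section~2.2]{LPS25}, which adapts an oracle of
P\u{a}tra\c{s}cu and Thorup~\cite{PT07} and is then refined to $\tO(\sqrt f)$ bits. There, too, an edge lists
non-tree edges near it on an Euler tour, at each level of a hierarchy. That hierarchy consists of expanders
and is built by repeated sparsest-cut approximation, and the decoder must infer some connections from
expansion. Their second paper~\cite{LPS26} reaches $O(\log^2 n)$ bits by making Knauer's low-congestion cycle
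bases~\cite{Kna26} constructive. It combines an algorithm of Rizzi with multiplicative weights and derandomized
matroid swap rounding. We do not improve on that label size. The construction times stated for these schemes
are polynomial, so they do not yield the near-linear and distributed parts of the theorem of~\cite{IEWM23}.

Our individual tools are known. Sparse vertex-connectivity certificates are due to Nagamochi and
Ibaraki~\cite{NI92} and to Cheriyan, Kao, and Thurimella~\cite{CKT93}, and they also appear in the
vertex-fault labels of~\cite{LPS25}. Lemma~\ref{lma:certificate} is a version of the scan-first search theorem
of~\cite{CKT93} with a weaker constant, and its earliest-neighbor rule comes from~\cite{CKT93,Thu97}. Dividing
a spanning tree into pieces with few incident edges goes back to Frederickson~\cite{Fre85}. Locating vertices
by tour intervals is standard~\cite{KNR92,DP10,DP21}. From~\cite{IEWM23} we borrow the plan of a geometrically
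shrinking hierarchy of non-tree edges, the doubling trick of Section~\ref{sec:improvement}, and parallel
communication along tour segments. Section~\ref{sec:distconst} also uses the ruling sets of Awerbuch,
Goldberg, Luby, and Plotkin~\cite{AGLP89}, and the local-then-global pattern of~\cite{GKP98,Thu97}. What is
new, to our knowledge, is the hierarchy of block certificates and the fact that the edges it lists suffice by
themselves (Lemma~\ref{lma:hierarchy}).

\subsection{Roadmap}

Section~\ref{sec:notation} fixes conventions, and Section~\ref{sec:framework} reduces labeling to finding
short lists of replacement edges. Section~\ref{sec:outline} constructs the lists.
Sections~\ref{sec:wrapup} and~\ref{sec:improvement} derive the sequential bounds from three lemmas, which are
proved in Section~\ref{sec:details}. Section~\ref{sec:distconst} gives the CONGEST algorithm, and
Section~\ref{sec:conclusion} closes with two questions.

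\section{Notations and Terminologies}\label{sec:notation}

The input $G=(V_G,E_G)$ is a simple undirected graph, and we may assume $1\le f\le m$. We also assume that
$G$ is connected. (Otherwise, label each component separately and add its number to the labels. The decoder
compares the numbers of $s$ and $t$ and ignores faults in other components.) Fix a rooted BFS tree $T$ of $G$,
with edge set $E_T$. Vertices of auxiliary graphs are called \emph{nodes}. We write $H-X$ for the graph $H$
with the edges or nodes in $X$ deleted.

The decoder sees only the labels of $s$, $t$, and the edges of $F$. Time is measured on a word RAM with
$\Theta(\log n)$-bit words. As in~\cite{IEWM23}, the decoder need not read a label to its end. The case
$F=\emptyset$ is trivial and is ignored below.

\section{Construction Framework}\label{sec:framework}

\subsection{The Tour}

We use an Euler tour of $T$ that pauses once at each end of each non-tree edge. To \emph{visit} a vertex $v$,
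go through its edges other than its parent edge, in a fixed order. For a non-tree edge, make one step that
stays at $v$. For an edge to a child, step to the child, visit it, and step back. In both cases the edge
\emph{owns} the steps made for it.

The \emph{tour} is the visit of the root. It is a sequence of vertices $w_0,\dots,w_{2m}$, where step $p$
leads from $w_{p-1}$ to $w_p$. Each edge $e$ owns exactly two steps $p(e)<q(e)$, and the following hold.
\begin{itemize}
\item[(T1)] If $e\notin E_T$, the ends of $e$ are $w_{p(e)}$ and $w_{q(e)}$.
\item[(T2)] If $e\in E_T$, then $w_\tau$ lies in the subtree below $e$ if and only if $p(e)\le\tau<q(e)$.
\end{itemize}
The \emph{ID} of $e$ consists of $p(e)$, $q(e)$, and a bit telling whether $e\in E_T$.

\subsection{Replacement Lists}

\begin{definition}
A system of \emph{$(f,\lambda)$-replacement lists}, where $\lambda\ge1$, gives each $e\in E_G$ a set $W(e)$ of
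at most $\lambda$ non-tree edges with the following property. For every $F\subseteq E_G$ with $|F|\le f$,
writing $W(F)=\bigcup_{e\in F}W(e)$, the graph $(V_G,(E_T\cup W(F))\setminus F)$ has the same components as
$G-F$.
\end{definition}

\begin{lemma}\label{lma:framework}
Given $(f,\lambda)$-replacement lists, label each vertex $v$ by the least $\tau$ with $w_\tau=v$, and each
edge $e$ by its own ID and the IDs of the edges in $W(e)$. This is an $f$-FTC labeling with $O(\log n)$ bits
per vertex, $O(\lambda\log n)$ bits per edge, and query time $\tO(\lambda|F|)$.
\end{lemma}

\section{Technical Outline of Our Approach}\label{sec:outline}

\subsection{First Technique: Sparse Certificates for Node Faults}

An ordering of the nodes of a graph is \emph{connected} if every node, except the first one of its component,
has an earlier neighbor. Breadth-first search finds such an ordering in linear time.

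The procedure $\Sparsify(H,k)$ starts from a simple graph $H$ and runs $k$ phases. Each phase takes any
connected ordering of the current graph. Every node that has an earlier neighbor \emph{selects} the edge to
its earliest neighbor, and then all selected edges are removed from the current graph. The output $H'$
consists of all nodes of $H$ and all edges ever selected. If $H$ has $N$ nodes, then $H'$ has at most $k(N-1)$
edges.

\begin{lemma}[cf.~\cite{NI92,CKT93}]\label{lma:certificate}
For every set $X$ of nodes with $2|X|<k$, the two ends of each edge of $H-X$ are connected in $H'-X$.
\end{lemma}

\subsection{Second Technique: The Block Hierarchy}\label{subsec:hierarchy}

Put $k=4f+1$ and $K=4k^c$. We construct sets
$E_G\setminus E_T=E_0\supseteq E_1\supseteq\dots\supseteq E_h=\emptyset$. As long as $E_i\ne\emptyset$,
\emph{level} $i$ proceeds as follows.
\begin{enumerate}
\item Cut the tour into $N_i=\lceil 2|E_i|/K\rceil$ \emph{blocks} of consecutive steps, each containing at
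most $K$ steps owned by edges of $E_i$. Explicitly, if edges of $E_i$ own $\mu_i(p)$ of the steps $1,\dots,p$,
then step $p$ goes to block number $\max\{1,\lceil\mu_i(p)/K\rceil\}$. Let $E_i(B)$ be the set of edges of
$E_i$ that own a step in block $B$.
\item Form the simple graph $H_i$ whose nodes are the blocks. Distinct blocks $B,B'$ are adjacent if
$E_i(B)\cap E_i(B')\neq\emptyset$. The edge of least ID in this intersection is the \emph{representative} of
$BB'$.
\item Compute $H_i'=\Sparsify(H_i,k)$, and let $E_{i+1}$ be the set of representatives of its edges.
\end{enumerate}
Let $B_i(p)$ denote the level-$i$ block containing step $p$. For every edge $e\in E_G$, define
\[
W(e)=\bigcup_{0\le i<h}\Bigl(E_i\bigl(B_i(p(e))\bigr)\cup E_i\bigl(B_i(q(e))\bigr)\Bigr).
\]

\begin{lemma}\label{lma:hierarchy}
Whichever connected orderings are used, $h=O(\log n)$ and the sets $W(e)$ are
$(f,O(f^c\log n))$-replacement lists.
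\end{lemma}

\section{Wrap-Up}\label{sec:wrapup}

The algorithm computes $T$ and the tour, builds the hierarchy, and writes the labels of
Lemma~\ref{lma:framework}. At each level, sorting produces $H_i$ in $\tO(m)$ time, the $k$ phases take $O(m)$
time each, and copying the sets $E_i(B)$ into the labels takes $O(mK)$ time. By
Lemmas~\ref{lma:framework} and~\ref{lma:hierarchy}, we obtain in $\tO(mf^c)$ time an $f$-FTC labeling with
the label sizes of Theorem~\ref{thm:main} and query time $\tO(f^c|F|)$.

\section{Improving Query Processing Time}\label{sec:improvement}

To remove $f$ from the query time, run the construction for each fault bound
$f'=1,2,4,\dots,2^{\lceil\log_2 f\rceil}$ on the same tour. Concatenate the edge labels in this order, each
preceded by its length. Since $\sum_{f'}(f')^c=O(f^c)$, the bounds on label size and construction time still
hold. The decoder uses only the part for the least $f'\ge|F|$. As $f'<2|F|$, it takes $\tO(|F|^{c+1})$ time.
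This gives all of Theorem~\ref{thm:main} except the CONGEST bound.

\section{Technical Details}\label{sec:details}

\subsection{Decoding}

\begin{proof}[Proof of Lemma~\ref{lma:framework}]
Every ID has $O(\log n)$ bits, which gives the label sizes. Consider a query $(s,t,F)$. The intervals
$[p(e),q(e))$ for $e\in F\cap E_T$ are pairwise nested or disjoint. Let $\phi(\tau)$ be the edge whose
interval is the innermost one containing $\tau$, or $\bot$ if there is none. By (T2), $\phi(\tau)$ is the first
faulty edge on the tree path from $w_\tau$ to the root. Hence $w_\tau$ and $w_\sigma$ are connected in $T-F$
exactly when $\phi(\tau)=\phi(\sigma)$. After sorting the interval ends and sweeping them once with a stack,
we can evaluate $\phi$ by binary search.

The decoder builds a graph on the nodes $(F\cap E_T)\cup\{\bot\}$. For each $g\in W(F)$ whose ID is not that
of a faulty edge, it joins $\phi(p(g))$ to $\phi(q(g))$. By (T1), this is the graph
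$(V_G,(E_T\cup W(F))\setminus F)$ with each component of $T-F$ contracted. Applying $\phi$ to the labels of
$s$ and $t$ gives their nodes, and one graph search answers the query. There are at most $\lambda|F|$ listed
edges, and each costs $O(\log n)$ time.
\end{proof}

\subsection{Correctness of the Certificate}

\begin{proof}[Proof of Lemma~\ref{lma:certificate}]
Suppose that some edge $uv$ of $H-X$ has its ends in different components of $H'-X$. Let $Y$ be the node set
of the component of $u$, and let $Z$ consist of all other nodes outside $X$. No edge between $Y$ and $Z$ is
ever selected. In particular, $uv$ is present in every phase.

Fix a phase, and let $C$ be the component of the current graph containing $uv$. The first node of $C$ lies
outside $Y$ or outside $Z$. Assume that it lies outside $Z$, the other case being symmetric. Then every node
of $C\cap Z$ has an earlier neighbor. Let $x$ be the earliest node of $C$ that has a neighbor in $Z$; it
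exists because $u$ has one. We have $x\notin Z$, since otherwise an earlier neighbor of $x$ would contradict
the choice of $x$. By the same choice, every $z\in Z$ adjacent to $x$ has $x$ as its earliest neighbor, and so
selects $zx$. Therefore $x\notin Y$, and hence $x\in X$.

Thus in every phase some node of $X$ loses its last edge to $Z$ or its last edge to $Y$. This happens at most
twice for each node of $X$. So $k\le2|X|$, a contradiction.
\end{proof}

\subsection{Correctness of the Hierarchy}

\begin{proof}[Proof of Lemma~\ref{lma:hierarchy}]
We have $|E_{i+1}|\le k(N_i-1)<2k|E_i|/K\le|E_i|/2$. Hence $h\le1+\log_2m$ and
$|W(e)|\le2Kh=O(f^c\log n)$.

Fix $F$ with $|F|\le f$, and let $G_i=(V_G,(E_T\cup W(F)\cup E_i)\setminus F)$. Then
$G-F=G_0\supseteq\dots\supseteq G_h$, and we must show that $G_0$ and $G_h$ have the same components. It
suffices to show, for each $i<h$, that the ends of every $g\in E_i\setminus W(F)$ are connected in $G_{i+1}$.

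Let $X$ be the set of level-$i$ blocks containing a step owned by an edge of $F$. Then $2|X|\le4f<k$. Since
$g\notin W(F)$, the blocks containing the two steps of $g$ are outside $X$. They are equal or adjacent in
$H_i$, so by Lemma~\ref{lma:certificate} they are joined by a path in $H_i'-X$, possibly of length zero. No
block on this path contains a step of a faulty edge. Consequently the vertices visited by any one of these
blocks are connected in $T-F$, and the representatives joining consecutive blocks belong to
$E_{i+1}\setminus F$. So the ends of $g$ are connected in $G_{i+1}$.
\end{proof}

\section{Distributed Construction}\label{sec:distconst}

In the CONGEST model, vertices have distinct $O(\log n)$-bit identifiers, and each edge carries $O(\log n)$
bits in each direction per synchronous round. Each vertex must output its own label and those of its edges.
Electing a root and building $T$ take $O(D)$ rounds~\cite{Pel90,Pel00}. In the same time all vertices learn $m$
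and the height of $T$, which they use to keep a common schedule. On a rooted tree of height at most $D$, all
vertices can learn a sum or a minimum in $O(D)$ rounds, and any $K$ items of $O(\log n)$ bits in $O(D+K)$
rounds by pipelining~\cite{Pel00}. We implement one level $i$ of Section~\ref{subsec:hierarchy}, given that the
ends of each edge know whether it belongs to $E_i$.

\paragraph{Construction of Blocks and Lists}
An upward pass on $T$ counts the steps in the visit of each vertex, and how many of them are owned by edges of
$E_i$. A downward pass turns these counts into offsets. After $O(D)$ rounds each vertex knows $N_i$, and knows
$p$ and $\mu_i(p)$ for every step $p$ that starts or ends at it. In particular, it knows its own label. After
one exchange, both ends of every edge know its ID and its two block numbers.

The steps of a block $B$ trace a subtree $T_B$ of $T$, which we root at its highest vertex. Each vertex knows
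which of these subtrees contain it and which contain each of its tree edges. A tree edge owns two steps, so it
lies in at most two of the subtrees. They can therefore all communicate at once, with a slowdown of two. In
$O(D+K)$ rounds, every vertex of $T_B$ learns the IDs and block numbers of the edges in $E_i(B)$, and hence the
representatives at $B$. In $O(K)$ more rounds, the ends of each edge $e$ exchange the lists of the blocks
$B_i(p(e))$ and $B_i(q(e))$. They now know the level-$i$ part of $W(e)$.

\paragraph{Simulation of the Block Graph}
It remains to run $\Sparsify(H_i,k)$. Write $N=N_i$. We assume $N\ge2$, since otherwise $E_{i+1}=\emptyset$.
Let $J$ be the current graph of a phase. All vertices of $T_B$ keep a copy of the state of node $B$, and the
ends of each representative remember whether its edge is still in $J$. A \emph{pulse} consists of the following
operations on $O(\log n)$-bit data.
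\begin{itemize}
\item Each node sends one message to all its neighbors in $J$.
\item Each node learns the minimum of a set of values, one computed from each message it received and its own
state.
\item Each node may submit one value, and all nodes learn the least value submitted.
\end{itemize}
These operations use the representatives, the trees $T_B$, and the tree $T$, respectively. So a pulse takes
$O(D)$ rounds.

\begin{lemma}\label{lma:ordering}
In $O(\sqrt N\log N)$ pulses, the nodes can deterministically compute distinct $O(\log n)$-bit keys whose
increasing order is a connected ordering of $J$.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt N\rceil$, and identify nodes with their block numbers, which have $\ell=O(\log N)$ bits. A
breadth-first search from a node set $S$, run for $d$ pulses, tells every node $v$ within distance $d$ of $S$
the lexicographically least pair $(\mathrm{dist}_J(v,z),z)$ with $z\in S$. We proceed in four stages.
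\begin{enumerate}
\item \emph{Centers} (the ruling set of~\cite{AGLP89}). Initially every node is a center. For each bit
position in turn, search to depth $2r$ from the centers having a $0$ there. Every center that has a $1$ there
and is reached resigns. Any two surviving centers differ in some bit, so they are more than $2r$ apart. Each
iteration increases the distance from a node to its nearest center by at most $2r$, so this distance ends at
most $2r\ell$.

\item \emph{Clusters.} Search to depth $2r\ell$ from the centers. A node with pair $(d,z)$ joins the cluster
of $z$. If $d>0$, it has a neighbor with pair $(d-1,z)$. So each cluster induces a connected graph of diameter
at most $4r\ell$. Call a cluster \emph{open} if it is not a whole component of $J$. Every cluster contains the
ball of radius $r$ about its center. For an open cluster this ball is not a whole component, so it has more
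than $r$ nodes. Hence there are at most $r$ open clusters.

\item \emph{Ranks.} For $j=1,\dots,r$, consider the nodes that lie in an unranked cluster and have a neighbor
outside it. If there are any, choose one by a global minimum, preferring nodes adjacent to a ranked cluster.
Its cluster receives rank $j$, and the chosen node is the \emph{entry} of that cluster. The submitted values
include the cluster's center, so all members learn their rank, and an iteration takes $O(1)$ pulses. At the end
all open clusters are ranked. Every other cluster receives rank $0$, with its center as its entry.

\item \emph{Keys.} Search to depth $4r\ell$ from the entries, using only edges inside clusters. The key of a
node is the triple (rank of its cluster, distance found, block number), compared lexicographically.
\end{enumerate}
The stages take $O(r\ell)$ pulses in total. A node other than an entry has an earlier neighbor in its own
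cluster, and an entry of rank $0$ is first in its component. Finally, suppose that an entry $v$ of rank $j\ge1$
has no earlier neighbor. By the preference rule, no unranked cluster was adjacent to a ranked one when $v$ was
chosen. So no cluster in the component of $v$ had been ranked yet. All its other clusters are open and receive
larger ranks, and thus $v$ is first in its component.
\end{proof}

\paragraph{Round Complexity}
Given the keys, two more pulses finish the phase: each node finds its earliest neighbor, and announces that
neighbor if it precedes the node itself. The ends of each representative then know whether its edge was
selected. After $k$ phases they know whether the representative belongs to $E_{i+1}$.

Since $N\ge2$, we have $N\le4|E_i|/K\le m/k^c$. The number of rounds for one level is therefore
\[
O(D+K)+k\cdot O(\sqrt N\log N)\cdot O(D)=\tO\bigl(\sqrt{mf^{2-c}}\,D+f^c\bigr).
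\]
There are $O(\log n)$ levels for each of the $O(\log n)$ fault bounds $f'<2f$ of
Section~\ref{sec:improvement}. This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}

All bounds of~\cite[Theorem~1]{IEWM23} follow from repeatedly sparsifying a graph of tour blocks. The proof
also shows that each edge can name $O(f\log n)$ spare edges in advance so that, after any $f$ failures, the
surviving spares of the failed edges reconnect the spanning tree as far as $G-F$ allows. We end with two
questions.
\begin{itemize}
\item Can labels of $O(\log^2n)$ bits, as in~\cite{LPS26}, be constructed deterministically in near-linear
time?
\item Can the $O(f\log^2n)$-bit labels of the case $c=1$ be constructed in $\tO(\sqrt mD+f)$ rounds?
\end{itemize}

\end{document}
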